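\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fl}{\mathbb{F}\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Quantum Murnaghan--Nakayama rule]{A short proof of the quantum\\
Murnaghan--Nakayama rule for the flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the quantum Murnaghan--Nakayama rule for the flag manifold and the formula for
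multiplication by a hook quantum Schur polynomial, both due to Benedetti, Bergeron, Colmenarejo,
Saliola, and Sottile. The proof starts from the quantum Monk formula and makes no reduction to
ordinary cohomology. We describe minimal intervals in the quantum Bruhat order by their endpoints,
and obtain all hooks at once by summing a Pieri formula over subsets. The sum factors over the
cycles of a permutation, with two terms for each nontrivial cycle.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Murnaghan--Nakayama rule}~\cite{Mu,Na} expands the product of a Schur function and a power
sum as a signed sum over rim hooks. Schur functions represent the Schubert classes of a
Grassmannian, and power sums represent multiples of the components of the Chern character of its
tautological bundle. One may therefore ask for such a rule in other rings with a Schubert basis.

Much is known for the flag manifold. Sottile found the product of a Schubert class with a hook Schur
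polynomial~\cite{So}, and Morrison and Sottile found its product with a power sum~\cite{MS}. Fan,
Guo, and Xiong extended both to Chern--Schwartz--MacPherson classes~\cite{FGX}. In quantum
cohomology, Ciocan-Fontanine~\cite{CF} and Postnikov~\cite{Po} proved Pieri formulas, of which
Samuel~\cite{Sa}, Fan et al.~\cite{FGLX}, and Naito et al.~\cite{NNS} have recently given equivariant
and $K$-theoretic versions. Morrison conjectured a quantum Murnaghan--Nakayama rule~\cite{Mo}. It
would follow from a formula of M\'esz\'aros, Panova, and Postnikov~\cite{MPP}, but the proof of that
formula has a gap~\cite[Sect.~3.5]{BBCSS}.

Benedetti, Bergeron, Colmenarejo, Saliola, and Sottile proved the conjecture by way of a formula for
hook quantum Schur polynomials~\cite{BBCSS}. Theirs is the only complete proof we know of. It uses
the quantum-to-classical reduction of Leung and Li~\cite{LL}, Postnikov's cyclic
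symmetry~\cite{PoSym}, and the classical theory in~\cite{So,BS98,BS02}. Its longest part is a study
of the relations among operators on the quantum Bruhat order, since continued in~\cite{CM}.

We prove the hook formula (Theorem~\ref{T:hook}) and the Murnaghan--Nakayama rule
(Corollary~\ref{C:MN}) directly from the quantum Monk formula, without any of those tools. There are
two ideas. The first is to enlarge the set of covers in the quantum Bruhat order to a set of
\emph{moves}, each of which raises the rank by at least one. Moves are easy to construct, and $r$
moves that raise the rank by $r$ must all be covers. Thus we never have to rearrange a chain. The
second is to collect all hooks into one linear combination of quantum squarefree monomials.
Multiplication by such a monomial is described by choosing a \emph{root} in each cycle of a
permutation. A nontrivial cycle has only two possible roots, and their contributions either cancel or
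add up to the factor that the hook formula requires.

Section~\ref{S:minimal} sets up notation and characterizes minimal intervals. Section~\ref{S:MN}
proves the two formulas from a version of Postnikov's Pieri formula (Proposition~\ref{P:Pieri}), and
ends by comparing our arguments with earlier ones. To keep the paper self-contained,
Section~\ref{S:Pieri} derives that Pieri formula from the quantum Monk formula.

\section{Minimal intervals in the quantum Bruhat order}\label{S:minimal}

\subsection{Quantum cohomology of the flag manifold}

We follow the notation of~\cite{BBCSS}. Fix $1\leq k<n$ and put $[n]=\{1,\dotsc,n\}$. The small
quantum cohomology ring $qH^*\Fl_n$ is a commutative, associative algebra over
$\ZZ[q_1,\dotsc,q_{n-1}]$, with product $*$ and a basis of Schubert classes $\frakS_w$ for
$w\in S_n$. Its unit is $\frakS_e$. For $i<j$, put $q_{i,j}=q_iq_{i+1}\dotsb q_{j-1}$. The
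\emph{quantum Monk formula}~\cite{FGP} states that, for all $u\in S_n$ and all $k$,
\begin{equation}\label{Eq:Monk}
  \frakS_u*\frakS_{(k,k+1)}
  \ =\sum_{\substack{i\leq k<j\\ \ell(u(i,j))=\ell(u)+1}}\frakS_{u(i,j)}
  \ +\sum_{\substack{i\leq k<j\\ \ell(u(i,j))=\ell(u)+1-2(j-i)}}q_{i,j}\,\frakS_{u(i,j)}\,.
\end{equation}

For a partition $\lambda$ in the rectangle with $k$ rows and $n-k$ columns, let $v(\lambda,k)$ be
the permutation that increases on $[k]$ and on its complement, and that sends $k+1-a$ to
$\lambda_a+k+1-a$ for $a\in[k]$. The \emph{quantum Schur polynomial}
$s^q_\lambda=s^q_\lambda(x_1,\dotsc,x_k)$ is the quantum Schubert polynomial of $v(\lambda,k)$. It
represents the class $\frakS_{v(\lambda,k)}$~\cite{FGP}, and we identify it with that class.
Partitions outside the rectangle index no class, and for them we put $s^q_\lambda=0$. The
\emph{quantum power sum} is
\[
  p^q_r\ =\ \sum_{a=1}^r(-1)^{a-1}s^q_{(r-a+1,\,1^{a-1})}\,.
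\]

\subsection{Quantum $k$-Bruhat order}

Give $q^\alpha w$ the \emph{rank} $\ell(q^\alpha w)=\ell(w)+2\sum_i\alpha_i$. The \emph{quantum
$k$-Bruhat order} $\leq^q_k$ has a cover from $q^\beta u$ to $q^{\beta+\alpha}w$ for each term
$q^\alpha\frakS_w$ of~\eqref{Eq:Monk}. The cover is \emph{classical} or \emph{quantum} according as
the term is in the first or second sum. It is convenient to invert the $q_i$ and allow all
$\alpha\in\ZZ^{n-1}$. This does not change the intervals above a permutation.

We identify $q^\alpha w$ with its \emph{window}, the vector $W\in\ZZ^n$ with entries
\[
  W_p\ =\ w(p)+n(\alpha_p-\alpha_{p-1})\,,\qquad\text{where }\alpha_0=\alpha_n=0\,,
\]
and write $\frakS_W=q^\alpha\frakS_w$. The windows are exactly the integer vectors whose entries are
distinct modulo $n$ and have sum $\binom{n+1}{2}$. Windows $U,V,W$ always have underlying
permutations $u,v,w$, and all congruences are modulo $n$. Let $\eps_1,\dotsc,\eps_n$ be the standard
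basis of $\ZZ^n$. Multiplication by $q_{i,j}$ adds $n(\eps_i-\eps_j)$ to a window and $2(j-i)$ to
its rank.

For $i<j$, a \emph{move on $(i,j)$} replaces a window $U$ by
\[
  U+d(\eps_i-\eps_j)\,,\qquad\text{where }d>0\text{ and }d\equiv U_j-U_i\,.
\]
It replaces $u$ by $u(i,j)$. Counting inversions gives
\begin{equation}\label{Eq:length}
  \ell(u(i,j))-\ell(u)\ =\ \sgn\bigl(u(j)-u(i)\bigr)\cdot(1+2N)\,,
\end{equation}
where $N$ is the number of $l$ such that $i<l<j$ and $u(l)$ lies between $u(i)$ and $u(j)$.

\begin{lemma}\label{L:moves}
Every move raises the rank by at least one. The covers of $\leq^q_k$ are the moves on pairs $(i,j)$
with $i\leq k<j$ that raise the rank by exactly one.
\end{lemma}

\begin{proof}
Write $d=u(j)-u(i)+mn$. The move takes $q^\beta u$ to $q^\beta q_{i,j}^m\,u(i,j)$, so the rank
changes by~\eqref{Eq:length} plus $2m(j-i)$. If $u(i)<u(j)$, then $d>0$ means $m\geq0$, and the
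change is at least $1+2m(j-i)$. If $u(i)>u(j)$, then $d>0$ means $m\geq1$, and as $N<j-i$ the change
is at least $1+2(m-1)(j-i)$. A change of exactly one thus requires $m=0$ in the first case and $m=1$
in the second. These are the two sums in~\eqref{Eq:Monk}.
\end{proof}

\subsection{Minimal intervals}

For $\zeta\in S_n$, let $\supp(\zeta)$ be the set of points it does not fix, let $s(\zeta)$ be its
number of nontrivial cycles, and let $\het(\zeta)=\#\{i\mid i<\zeta(i)\}$. When
$u\leq^q_kq^\alpha w$, the interval $[u,q^\alpha w]^q_k$ is \emph{minimal} if its rank
$\ell(q^\alpha w)-\ell(u)$ equals $\#\supp(wu^{-1})-s(wu^{-1})$.

Let $(U,W)$ be a pair of windows and put $\pi=u^{-1}w$. The \emph{cycles} of the pair are those of
$\pi$, including fixed points. Since $\pi$ is conjugate to $wu^{-1}$, we have
\[
  r(U,W)\ :=\ n-\#\{\text{cycles}\}\ =\ \#\supp(wu^{-1})-s(wu^{-1})\,.
\]
The \emph{displacement} of a position $p$ is $d_p=W_p-U_p$. As $W_p\equiv U_{\pi(p)}$, it is
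divisible by $n$ only when $\pi$ fixes $p$. We say that $p$ \emph{rises} if $d_p>0$ and \emph{falls}
if $d_p<0$. A cycle is \emph{balanced} if its displacements have sum zero. The pair $(U,W)$ is
\begin{itemize}
\item \emph{sorted} if each cycle is balanced and, within each cycle, every rising position is less
  than every falling position;
\item \emph{tight} if it is sorted and $\ell(W)-\ell(U)=r(U,W)$.
\end{itemize}

\begin{lemma}\label{L:sorted}
Let $(U,W)$ be sorted.
\begin{enumerate}
\item There is a sequence of $r(U,W)$ moves from $U$ to $W$, each on a pair $(i,j)$ such that $i$
  rises and $j$ falls. In particular, $\ell(W)-\ell(U)\geq r(U,W)$.
\item If $(U,W)$ is tight, then $|d_p|<n$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $r(U,W)$. If it is zero, then $U=W$. Otherwise, list a nontrivial cycle as
$c_0,\dotsc,c_g$ with $c_{h+1}=\pi(c_h)$, and put $D_h=d_{c_0}+\dotsb+d_{c_{h-1}}$. Then
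$D_0=D_{g+1}=0$ and $D_h\equiv U_{c_h}-U_{c_0}$. Choose the starting point $c_0$ so that $D_1$ is the
largest of the $D_h$, and let $h\geq1$ be least with $D_{h+1}\leq0$. Then
\[
  D_{h+1}\ \leq\ 0\ <\ D_h\ \leq\ D_1\,.
\]
Thus $c_0$ rises and $c_h$ falls, so $c_0<c_h$ and $V=U+D_h(\eps_{c_0}-\eps_{c_h})$ is obtained
from $U$ by a move. For the pair $(V,W)$, the displacements of $c_0$ and $c_h$ are $D_1-D_h\geq0$ and
$D_{h+1}\leq0$, and the others are unchanged. Our cycle has split into the balanced cycles
$\{c_0,\dotsc,c_{h-1}\}$ and $\{c_h,\dotsc,c_g\}$. Hence $(V,W)$ is sorted, has one more cycle, and
has no new rising or falling positions, so the induction applies. The inequality follows from
Lemma~\ref{L:moves}.

(2) Suppose $d_p\geq n$. Then $p$ is in a nontrivial cycle, so $d_p>n$. Let $j$ be the least falling
position of that cycle. The pair $(U,q_{p,j}^{-1}W)$ has the same cycles, and they are balanced. It
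is sorted, because $p$ still rises and $j$ lies between the rising positions and the other falling
positions of its cycle. Its rank difference is less than $r(U,W)$, contradicting (1). If
$d_p\leq-n$, use $q_{i,p}^{-1}W$ instead, where $i$ is the greatest rising position of the cycle.
\end{proof}

Multiplying a permutation by a transposition either joins two cycles or splits one. Hence a product
of $r$ transpositions has $n-r$ cycles exactly when the transpositions are the edges of a forest on
$[n]$, with no edge repeated. Its cycles are then the vertex sets of the trees. So an interval is
minimal exactly when the pairs $(i,j)$ used along a saturated chain through it form a forest.

\begin{proposition}\label{P:minimal}
Let $u\in S_n$ and $W=q^\alpha w$. The following are equivalent.
\begin{enumerate}
\item $u\leq^q_kW$ and the interval $[u,W]^q_k$ is minimal.
\item $(u,W)$ is tight, its rising positions are at most $k$, and its falling positions exceed $k$.
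\end{enumerate}
When these hold, $\het(wu^{-1})$ is the number of rising positions.
\end{proposition}

\begin{proof}
Assume (1) and take a saturated chain from $u$ to $W$. Each of its moves increases an entry in a
position at most $k$ and decreases an entry in a position greater than $k$ by the same amount. These
two positions are in the same tree of the forest, and so in the same cycle of $(u,W)$. Thus the
cycles are balanced, and (2) follows.

Assume (2). Lemma~\ref{L:sorted}(1) gives $r(u,W)$ moves from $u$ to $W$ on pairs $i\leq k<j$.
Together they raise the rank by $r(u,W)$, so each is a cover by Lemma~\ref{L:moves}. This proves (1).

For the last statement, sum the identity
\[
  \Bigl\lceil\frac{d_p}{n}\Bigr\rceil\ =\
  \Bigl\lceil\frac{w(p)-u(p)}{n}\Bigr\rceil+\alpha_p-\alpha_{p-1}
\]
over $p$. By Lemma~\ref{L:sorted}(2), the left side counts the rising positions. The right side
counts the $p$ with $u(p)<w(p)$, and there are $\het(wu^{-1})$ of these.
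\end{proof}

Hooks enter as the minimal intervals that start at the identity.

\begin{lemma}\label{L:hooks}
The minimal intervals $[e,W]^q_k$ of positive rank are those with $W=v((b,1^{a-1}),k)$, where
$1\leq a\leq k$ and $1\leq b\leq n-k$. Such an interval has rank $a+b-1$, and $s(w)=1$ and
$\het(w)=a$.
\end{lemma}

\begin{proof}
Consider a cover above $v=v(\lambda,k)$ on a pair $i\leq k<j$. We use~\eqref{Eq:length} and the fact
that $v$ increases on $[k]$ and on its complement. A classical cover requires $v(j)=v(i)+1$. These
covers are the ways of adding a box to $\lambda$ inside the rectangle, the box being in row $k+1-i$
and column $j-k$. A quantum cover requires $v(i)>v(j)$ and $v(i)>v(l)>v(j)$ for all $i<l<j$, which
forces $(i,j)=(k,k+1)$.

The only cover above $e$ is the classical one on $(k,k+1)$, and a forest does not repeat an edge. So
a saturated chain in a minimal interval above $e$ has no quantum cover, and it builds a partition
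$\lambda$ one box at a time. Its graph has one edge for each box, joining the row of the box to its
column. This graph is a forest exactly when $\lambda$ contains no $2\times2$ square, that is, when
$\lambda$ is a hook. For $\lambda=(b,1^{a-1})$ its edges form a single tree on $a$ rising and $b$
falling positions.
\end{proof}

\section{The hook formula and the Murnaghan--Nakayama rule}\label{S:MN}

\subsection{Quantum squarefree monomials}

Let $x_j=\frakS_{(j,j+1)}-\frakS_{(j-1,j)}$ for $j\in[n]$, where $\frakS_{(0,1)}=\frakS_{(n,n+1)}=0$.
Define classes $E_I$ for $I\subseteq[n]$ by $E_\emptyset=1$ and, when $j$ exceeds every element
of~$I$,
\begin{equation}\label{Eq:E}
  E_{I\cup\{j\}}\ =\ E_I*x_j\ +\ q_{j-1}E_{I\smallsetminus\{j-1\}}\,,
\end{equation}
where the last term is omitted if $j-1\notin I$. At $q=0$ this is the monomial $\prod_{p\in I}x_p$.

For distinct positions $p,l$ and a nonzero integer $d$, put
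\[
  \chi_{p,l}(d)\ =\ \frac{\sgn(l-p)+\sgn(d)}{2}\ =\
  \begin{cases}
    \hphantom{-}1&\text{if $p<l$ and $d>0$,}\\
    -1&\text{if $p>l$ and $d<0$,}\\
    \hphantom{-}0&\text{otherwise.}
  \end{cases}
\]
Call a pair $(U,W)$ \emph{$I$-rooted} if each of its cycles is balanced and has exactly one element
outside $I$, its \emph{root}. In that case let $\rho(p)$ be the root of the cycle containing $p$, and
set
\[
  \gamma_I(U,W)\ =\ \prod_{p\in I}\chi_{p,\rho(p)}(d_p)\,.
\]
For all other pairs set $\gamma_I(U,W)=0$. When $\gamma_I(U,W)\neq0$, the positions of a cycle that
are less than its root rise, and those greater than its root fall. By Lemma~\ref{L:sorted}(1),
\begin{equation}\label{Eq:bound}
  \gamma_I(U,W)\neq0\quad\Longrightarrow\quad
  (U,W)\text{ is sorted and }\ \ell(W)-\ell(U)\ \geq\ r(U,W)\ =\ |I|\,.
\end{equation}

The following is a form of Postnikov's Pieri formula~\cite[Thm.~3.1]{Po}. Its proof is in
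Section~\ref{S:Pieri}.

\begin{proposition}\label{P:Pieri}
For every window $U$ and every $I\subseteq[n]$,
\[
  \frakS_U*E_I\ =\ \sum\gamma_I(U,W)\,\frakS_W\,,
\]
where $W$ ranges over the windows with $\ell(W)-\ell(U)=|I|$.
\end{proposition}

\subsection{Multiplication by hooks and power sums}

The next two results are Theorem~3.2 and Corollary~3.3 of~\cite{BBCSS}.

\begin{theorem}\label{T:hook}
Let $u\in S_n$, $1\leq a\leq k$, and $1\leq b\leq n-k$. Then
\[
  \frakS_u*s^q_{(b,1^{a-1})}(x_1,\dotsc,x_k)\ =\
  \sum\binom{s(wu^{-1})-1}{\het(wu^{-1})-a}\,q^\alpha\frakS_w\,,
\]
with one term for each minimal interval $[u,q^\alpha w]^q_k$ of rank $a+b-1$.
\end{theorem}

\begin{proof}
Let $y,z$ be indeterminates. Put $t_p=y$ for $p\leq k$ and $t_p=-z$ for $p>k$, and define
\[
  H\ =\ \sum_{I\subseteq[n]}t_I\,E_I\,,\qquad\text{where }t_I=\prod_{p\in I}t_p\,.
\]
We compute $\frakS_u*H$. By Proposition~\ref{P:Pieri} and~\eqref{Eq:bound}, $\frakS_W$ can occur
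only when $(u,W)$ is tight, and its coefficient is then $\sum_It_I\gamma_I(u,W)$. To choose $I$ so
that the pair is $I$-rooted is to choose a root in each cycle. Thus the coefficient is a product over
the cycles, to which fixed points contribute $1$.

In a nontrivial cycle, let $i$ be the greatest rising position and $j$ the least falling position.
Any root other than $i$ or $j$ gives $\gamma_I=0$. With either of these roots, each position $p$ of
the cycle other than the root contributes $t_p$ if it rises and $-t_p$ if it falls. The factor for
this cycle is therefore
\begin{equation}\label{Eq:cycle}
  (t_i-t_j)\prod_{\substack{p\text{ rises}\\ p\neq i}}t_p
  \prod_{\substack{p\text{ falls}\\ p\neq j}}(-t_p)\,,
\end{equation}
with $p$ running through the cycle. This vanishes unless $i\leq k<j$. In that case $t_i-t_j=y+z$,
each other rising position contributes $y$, and each other falling position contributes $z$.

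By Proposition~\ref{P:minimal}, we have $i\leq k<j$ in every nontrivial cycle exactly when
$[u,W]^q_k$ is a minimal interval. Write $r$ for its rank, $s=s(wu^{-1})$, and $h=\het(wu^{-1})$.
There are $h$ rising and $r+s-h$ falling positions, so
\begin{equation}\label{Eq:H}
  \frakS_u*H\ =\ \sum_{[u,q^\alpha w]^q_k\text{ minimal}}
  (y+z)^{s}\,y^{h-s}z^{r-h}\;q^\alpha\frakS_w\,.
\end{equation}
Taking $u=e$ and using Lemma~\ref{L:hooks} identifies $H$:
\[
  H\ =\ 1+(y+z)\sum_{a,b\geq1}y^{a-1}z^{b-1}\,s^q_{(b,1^{a-1})}\,.
\]
Substitute this into~\eqref{Eq:H}, subtract $\frakS_u$, and divide by $y+z$ to obtain
\begin{equation}\label{Eq:allhooks}
  \sum_{a,b\geq1}y^{a-1}z^{b-1}\;\frakS_u*s^q_{(b,1^{a-1})}\ =
  \sum_{\substack{[u,q^\alpha w]^q_k\text{ minimal}\\ r>0}}
  (y+z)^{s-1}\,y^{h-s}z^{r-h}\;q^\alpha\frakS_w\,.
\end{equation}
The coefficient of $y^{a-1}z^{b-1}$ in $(y+z)^{s-1}y^{h-s}z^{r-h}$ is $\binom{s-1}{h-a}$ when
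$r=a+b-1$, and is zero otherwise.
\end{proof}

\begin{corollary}[Quantum Murnaghan--Nakayama rule]\label{C:MN}
Let $u\in S_n$ and $r\geq1$. Then
\[
  \frakS_u*p^q_r(x_1,\dotsc,x_k)\ =\ \sum(-1)^{\het(wu^{-1})+1}\,q^\alpha\frakS_w\,,
\]
with one term for each minimal interval $[u,q^\alpha w]^q_k$ of rank $r$ in which $wu^{-1}$ is a
single cycle.
\end{corollary}

\begin{proof}
Take the part of~\eqref{Eq:allhooks} of degree $r-1$ in $y,z$, and set $y=-1$ and $z=1$. The left
side becomes $\frakS_u*p^q_r$. On the right, the terms with $s>1$ vanish and the others have
coefficient $(-1)^{h-1}$.
\end{proof}

Setting $q=0$ gives the corresponding formulas in ordinary cohomology.

\begin{example}
Let $n=8$, $k=5$, $u=68235741$, and $W=q_{5,8}\,w$ with $w=78251346$.
\[
  \begin{array}{c|rrrrr|rrr}
    p   &1&2&3&4&5&6&7&8\\ \hline
    u(p)&6&8&2&3&5&7&4&1\\
    W_p &7&8&2&5&9&3&4&-2\\
    d_p &1&0&0&2&4&-4&0&-3
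  \end{array}
\]
Here $u^{-1}w$ is the cycle $(1,6,4,5,8)$, and $\ell(W)-\ell(u)=22-18=4$. The pair is tight, with
$1,4,5$ rising and $6,8$ falling. The root $5$ contributes $y^2z^2$ and the root $6$ contributes
$y^3z$, for a total of $(y+z)y^2z$. Thus $\frakS_W$ has coefficient $1$ in both
$\frakS_u*s^q_{(2,1,1)}$ and $\frakS_u*p^q_4$, in agreement with~\cite[Exs.~3.4
and~4.5]{BBCSS}.\hfill$\diamond$
\end{example}

\subsection{Remarks regarding earlier work}

Several of our ingredients are known. Windows are affine permutations, and their rank is the length
function of Lusztig's semi-infinite order~\cite{Lu}; see~\cite{LS} for the relation between affine
permutations and quantum Bruhat covers. Displacements appear as paths on a cylinder in~\cite{FGLX}.
The choice of move in Lemma~\ref{L:sorted}(1) is modeled on the algorithm of Bergeron and Sottile for
finding a chain in the $k$-Bruhat order~\cite[Sect.~3.1]{BS98}. Fan, Guo, and Xiong~\cite{FGX} work
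with all length-increasing transpositions, which are the classical counterparts of moves. They also
use the series $\prod_{p\leq k}(1+yx_p)/(1-zx_p)$, which is the value of $H$ at $q=0$.

Postnikov~\cite{Po} expands $E_I$, for any subset $I$, as a sum of words in the quantum
Fomin--Kirillov algebra~\cite{FK}. Proposition~\ref{P:Pieri} describes the action of that sum by
endpoints. Samuel~\cite{Sa} likewise describes the chains in the quantum Pieri formula by a condition
on the cycles of $u^{-1}w$ and one length identity, and proves his formula by induction from Monk's.
What we add is the description of minimal intervals in Proposition~\ref{P:minimal}, and the
summation over all $I$ that leads to~\eqref{Eq:cycle}.

M\'esz\'aros, Panova, and Postnikov~\cite{MPP} also start from Postnikov's formula, and their
binomial coefficient also comes from a twofold choice in each component of a forest. They multiply a
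row by a column and must then cancel the terms that are not forests, which is the step questioned
in~\cite[Sect.~3.5]{BBCSS}. No such terms occur in $\frakS_u*H$. Our results concern $qH^*\Fl_n$, and
we make no claim about their identity in the quantum Fomin--Kirillov algebra.

\section{Joining and splitting cycles}\label{S:Pieri}

We prove Proposition~\ref{P:Pieri} by showing that its right side satisfies the
recursion~\eqref{Eq:E}. We need one identity, a form of the three-term relation of Fomin and
Kirillov~\cite{FK}.

\begin{lemma}\label{L:three}
If $p,j,\rho$ are distinct positions and $d$, $\delta$, $d+\delta$ are nonzero, then
\[
  \chi_{p,\rho}(d+\delta)\,\chi_{j,p}(\delta)\ =\
  \chi_{p,\rho}(d)\,\chi_{j,\rho}(\delta)\ -\ \chi_{j,\rho}(d+\delta)\,\chi_{p,j}(d)\,.
\]
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be the signs of $\rho-p$, $p-j$, $\rho-j$, and let $X',Y',Z'$ be the signs of $d$,
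$\delta$, $d+\delta$. Four times the right side minus four times the left side is
\begin{multline*}
  (X+X')(Z+Y')-(Z+Z')(X'-Y)-(X+Z')(Y+Y')\\
  =\ (XZ+YZ-XY)-(X'Z'+Y'Z'-X'Y')\,.
\end{multline*}
Either $X=Y=Z$ or $X=-Y$, so the first bracket on the last line is $1$. The same holds for the
second.
\end{proof}

\subsection{Reduction to two cases}

Subtract two instances of~\eqref{Eq:Monk}. By Lemma~\ref{L:moves}, $\frakS_V*x_j$ is the sum of the
$\frakS_W$ reached by moves on pairs $(j,l)$ that raise the rank by one, minus the same sum for pairs
$(l,j)$. That is,
\begin{equation}\label{Eq:xj}
  \frakS_V*x_j\ =\ \sum\chi_{j,l}(\delta)\,\frakS_W\,,
\end{equation}
summed over $l\neq j$ and $\delta\equiv V_l-V_j$ such that $W=V+\delta(\eps_j-\eps_l)$ has rank
$\ell(V)+1$.

The proposition holds for the empty set. Let $j$ exceed every element of $I$, and assume the
proposition for $I$ and its subsets. Fix windows $U,W$ with $\ell(W)-\ell(U)=|I|+1$. Below, $\pi$ and
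$d_p$ refer to the pair $(U,W)$. Put
\[
  \Sigma\ =\ \sum_{l\neq j}\ \sum_{\delta\equiv W_j-W_l}\gamma_I(U,V)\,\chi_{j,l}(\delta)\,,
  \qquad\text{where }V=W-\delta(\eps_j-\eps_l)\,.
\]
In a nonzero term, $\ell(V)-\ell(U)\geq|I|$ by~\eqref{Eq:bound} and $\ell(W)-\ell(V)\geq1$ by
Lemma~\ref{L:moves}, so both are equalities. By~\eqref{Eq:xj}, $\Sigma$ is thus the coefficient of
$\frakS_W$ in $\frakS_U*E_I*x_j$. The last term of~\eqref{Eq:E} contributes
\[
  Q\ =\ \gamma_{I\smallsetminus\{j-1\}}(U,\,q_{j-1}^{-1}W)
\]
if $j-1\in I$, and $Q=0$ otherwise. We must show that
\begin{equation}\label{Eq:goal}
  \Sigma+Q\ =\ \gamma_{I\cup\{j\}}(U,W)\,.
\end{equation}

In a nonzero term of $\Sigma$, the pair $(U,V)$ is $I$-rooted and $j$ is one of its roots. We have
$u^{-1}v=\pi\cdot(j,l)$. The displacements of $j$ and $l$ for $(U,V)$ are $d_j-\delta$ and
$d_l+\delta$, and the others are the same as for $(U,W)$. Passing from $(U,V)$ to $(U,W)$ either
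joins the cycles of $j$ and $l$ or splits a cycle containing both. Accordingly, one of the following
holds.
\begin{itemize}
\item[(J)] The pair $(U,W)$ is $(I\cup\{j\})$-rooted.
\item[(S)] One cycle $K$ of $(U,W)$ lies in $I$, and every other cycle has exactly one element
  outside $I$. All cycles are balanced, except possibly $K$ and the cycle $C$ of $j$.
\end{itemize}
These cases exclude each other. The right side of~\eqref{Eq:goal} vanishes outside case (J). If
$Q\neq0$, then (S) holds with $j-1\in K$. It therefore suffices to prove that
$\Sigma=\gamma_{I\cup\{j\}}(U,W)$ in case (J) and that $\Sigma=-Q$ in case (S).

\subsection{Joins}

Assume (J). List the cycle of $j$ as $j=c_0,c_1,\dotsc,c_g$ with $c_{h+1}=\pi(c_h)$, and let
$\rho=c_m$ be its root. The other cycles contribute the same factor to $\gamma_{I\cup\{j\}}(U,W)$ and
to every term of $\Sigma$ considered below, and we omit it.

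A nonzero term of $\Sigma$ comes from a join, so $l=c_h$ for some $h\geq1$. Then $(U,V)$ has the
cycles $\{c_1,\dotsc,c_h\}$ and $\{j,c_{h+1},\dotsc,c_g\}$. It is $I$-rooted exactly when $h\geq m$
and $\delta$ equals
\[
  \delta_h\ :=\ -(d_{c_1}+\dotsb+d_{c_h})\,.
\]
This value does satisfy $\delta_h\equiv W_j-W_{c_h}$, and in particular it is not zero. So there is
one term for each $h$ with $m\leq h\leq g$. For $i\geq1$ put $B_i=\chi_{c_i,j}(d_{c_i})$ and
$A_i=\chi_{c_i,\rho}(d_{c_i})$, except that $A_m=1$. Define
\[
  T_h\ =\ A_1\dotsb A_h\ \chi_{j,\rho}(\delta_h)\ B_{h+1}\dotsb B_g\,.
\]
The term for $h=m$ is $T_m$. The term for $h>m$ is
\[
  A_1\dotsb A_{h-1}\ \chi_{c_h,\rho}(d_{c_h}+\delta_h)\,\chi_{j,c_h}(\delta_h)\ B_{h+1}\dotsb B_g\,.
\]
Since $d_{c_h}+\delta_h=\delta_{h-1}$, this equals $T_h-T_{h-1}$ by Lemma~\ref{L:three}. The sum
telescopes to $T_g$. As the cycle is balanced, $\delta_g=d_j$, and so
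$T_g=\gamma_{I\cup\{j\}}(U,W)$.

\subsection{Splits}

Assume (S). A nonzero term of $\Sigma$ comes from a split, so $l\in K$. Conversely, for every
$l\in K$ and $\delta\equiv W_j-W_l$, the pair $(U,V)$ is $I$-rooted. Indeed, $K\cup C$ is one of its
cycles, has root $j$, and is balanced because the sum of all displacements is zero. Let
\[
  \kappa\ =\ \prod_{p\in I\smallsetminus K}\chi_{p,\rho(p)}(d_p)\,,
\]
where $\rho(p)$ is the element outside $I$ in the cycle of $p$. The term indexed by $l$ and $\delta$
is
\[
  \kappa\cdot\chi_{l,j}(d_l+\delta)\,\chi_{j,l}(\delta)
  \prod_{p\in K\smallsetminus\{l\}}\chi_{p,j}(d_p)\,.
\]
Every element of $K$ is less than $j$. So this term is $-\kappa$ if every position in $K$ rises and
$-d_l<\delta<0$, and it is zero otherwise.

Suppose every position in $K$ rises. The $\delta$ in this range correspond to the integers
$W_l+\delta$ that are congruent to $W_j$ and lie strictly between $U_l$ and $W_l$. Since
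$W_l\equiv U_{\pi(l)}$, the real intervals $[U_l,W_l]$ for $l\in K$ link up into a loop that goes
$\omega=\frac1n\sum_{l\in K}d_l\geq1$ times around the circle $\mathbb{R}/n\ZZ$. None of their
endpoints is congruent to $W_j$, because $j\notin K$. Hence there are $\omega$ such terms in all, and
\begin{equation}\label{Eq:split}
  \Sigma\ =\ \begin{cases}
    -\kappa\,\omega&\text{if every position in $K$ rises,}\\
    \hphantom{-}0&\text{otherwise.}
  \end{cases}
\end{equation}

Suppose $\Sigma\neq0$. Put $l=\max K$ and $W'=q_{l,j}^{-\omega}W$. All cycles of $(U,W')$ are
balanced, and the positions in $K\smallsetminus\{l\}$ rise and are less than $l$. Thus
$\gamma_{I\smallsetminus\{l\}}(U,W')=\kappa\neq0$, and~\eqref{Eq:bound} gives
\[
  |I|-1\ \leq\ \ell(W')-\ell(U)\ =\ |I|+1-2\omega(j-l)\,.
\]
Therefore $\omega=1$ and $l=j-1$, so that $Q=\kappa=-\Sigma$.

Finally, suppose $Q\neq0$ and put $W'=q_{j-1}^{-1}W$. Then $j-1=\max K$, the other positions in $K$
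rise, and $\kappa=Q$. The pair $(U,W')$ is tight by~\eqref{Eq:bound}, so Lemma~\ref{L:sorted}(2)
gives $d_{j-1}=W'_{j-1}-U_{j-1}+n>0$. Thus every position in $K$ rises. By~\eqref{Eq:split} we have
$\Sigma\neq0$, and the previous paragraph applies.

Hence $\Sigma=-Q$ throughout case (S). This proves~\eqref{Eq:goal} and
Proposition~\ref{P:Pieri}.\hfill$\Box$

\end{document}
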